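\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title{A part of Wetzel's sector of area less than 0.2463\\ covers unit arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a subset of the $30^\circ$ sector of unit radius, of area $0.24623\ldots$, contains a congruent copy of every planar arc of unit length. This lowers the upper bound in Leo Moser's worm problem, where the smallest known cover was Keller's quadrilateral of area $0.24633\ldots$. Our cover is a nonconvex union of two convex sets, and the proof can be checked with a calculator. We also obtain a convex cover of diameter one with area less than $0.248$, and a cover for convex unit arcs with area less than $0.2418$.
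\end{abstract}

\section{Introduction}

A \emph{cover} is a plane set that contains a congruent copy of every arc of unit length, reflections being allowed. In 1966 L.~Moser asked how small the area of a cover can be (see \cite{Moser}). The question is open, with or without the requirement that the cover be convex.

Panraksa and Wichiramala \cite{PW} proved Wetzel's conjecture that the $30^\circ$ sector $\Pi$ of unit radius, of area $0.26179\ldots$, is a cover. Nonconvex covers of areas $0.260437$ and $0.26007$ were given in \cite{NP} and \cite{PlW}. In 2026 came triangles of areas $0.26095\ldots$ \cite{WP} and $0.25788\ldots$ \cite{Deng}, and then Keller's quadrilateral \cite{Keller} of area $0.2463322\ldots$, whose proof is computer-assisted. Keller also showed that every convex cover has area at least $0.239$. Inside $\Pi$, the smallest known cover has area $0.26030\ldots$ \cite{PW2}, and that paper leaves open whether a smaller convex cover can have diameter one.

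Here we prove that a subset of $\Pi$ of area $0.24623\ldots$ is a cover (Figure~\ref{fig}). Its convex hull settles the question about diameter one. One of its two convex pieces, of area $0.24177\ldots$, covers all convex unit arcs; the covers designed for that family in \cite{JPW,Wich} have areas about $0.2466$ and $0.2464$. The gain over Keller's area is only about $10^{-4}$, and his quadrilateral remains the smallest known convex cover. We do not determine the least area, nor whether it is below $0.239$.

As in \cite{PW}, we find at each end of an arc a supporting angle that the arc touches three times alternately. We bound length by partial sums of vectors, as in \cite{TD,Deng,Keller,PW2}. From \cite{PW2} we also take the use of both mirror images in an angle and the division of a vector between two contacts. The main new point is that the contacts are found for an angle of $21^\circ$, although the arc is then placed in an angle of $30^\circ$. This keeps the far end of a long arc near one side of $\Pi$, so that only $10.7^\circ$ of the circular boundary is needed. Tall arcs are turned on their side, as in \cite{JPW}.

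\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=9]
\filldraw[fill=black!10] (0,0)--(1,0) arc(0:10.69:1)--(0.9351,0.2422)--(0.9061,0.3503)--(0.7708,0.4450)--cycle;
\draw[dashed] (10.69:1) arc(10.69:30:1)--(0.7708,0.4450);
\draw[dotted] (1,0)--(0.9351,0.2422)--(0.7668,0.4427);
\node[right] at (10.69:1) {$R$};
\node[left] at (0.9351,0.235) {$J$};
\node[above] at (0.912,0.3503) {$S$};
\end{tikzpicture}
\caption{The cover $K_1\cup K_2$ inside $\Pi$.}\label{fig}
\end{figure}

\section{Preliminaries}

Angles are in degrees unless stated otherwise. Put $e(\theta)=(\cos\theta,\sin\theta)$, $n=(0,1)$ and $t^+=\max(t,0)$. A vector is \emph{bounded by} $(X,Y)$ if its coordinates have absolute values at most $X$ and $Y$. A set \emph{fits} in $K$ if it has a congruent copy in $K$. Let $\Omega=\{re(\theta):r\ge0,\ 0\le\theta\le30\}$, let $\Pi$ be its intersection with the unit disk, and put
\begin{align*}
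K_1&=\{x\in\Omega:\ x\cdot e(15)\le\cos15,\ \ x\cdot e(55)\le0.8067\},\\
K_2&=\{x\in\Pi:\ x\cdot e(40)\le0.872\}.
\end{align*}

A unit arc is a limit of inscribed polygonal arcs, and $K_1$ and $K_2$ are compact and convex. So it is enough to fit the convex hulls of polygonal arcs of length at most one (compare \cite{WW}). Segments fit in both sets. Hence we consider a convex polygon $\Gamma$ with vertices $Z_1,\dots,Z_N$, $N\ge3$, numbered along a shortest polygonal path through all of them, and we assume that this path has length at most one. We write $\prec$ for the order along it.

The first lemma is a form of the $\Lambda$-property \cite{CM,AWW,PW}. We prove it after the main theorem.

\begin{lem}\label{ends}
Suppose that the angles of $\Gamma$ at $Z_1$ and $Z_N$ exceed $21^\circ$.

1) There are an orthonormal frame, the \emph{first frame}, and vertices $A\prec B\prec D$ with these properties. The vector $e(270)$ is an outer normal at $A$ and $D$, and $e(111)$ is one at $B$. Every direction in $I=[111,270]$ is an outer normal at some vertex $\preceq B$.

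The reversed path gives in the same way a \emph{last frame}, vertices $A'\succ B'\succ D'$ and a range of directions $I'$.

2) In the first frame, $I'=[-69-\delta,\,90-\delta]$ for some $|\delta|\le21$.

3) One of the following holds.

Case 1. $A=D'$, $D=A'$, $B\preceq B'$, and the last frame is the mirror image of the first in a vertical line.

Case 2. $D\preceq D'$.

Case 3. $B\preceq D'\prec D\preceq B'$, and the last frame is the first rotated through $180-\delta$.
\end{lem}

We call a vertex \emph{early} if it is $\preceq B$ and \emph{late} if it is $\succeq B'$. Let $h(\theta)=\max_{x\in\Gamma}x\cdot e(\theta)$. Let $Z(\theta)$ be a vertex attaining this maximum, chosen early if $\theta\in I$ and late if $\theta\in I'$.

The next lemma compares such values with length.

\begin{lem}\label{sums}
Attach vectors $c_1,\dots,c_r$ with sum zero, called \emph{forces}, to vertices $X_1\preceq\dots\preceq X_r$. If every partial sum $c_1+\dots+c_i$ has length at most one, then the \emph{work} $\sum c_i\cdot X_i$ is at most one.
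\end{lem}
\begin{proof}
The work equals $\sum_{i<r}(c_1+\dots+c_i)\cdot(X_i-X_{i+1})$, which is at most the length of the path.
\end{proof}

In either frame define
\begin{align*}
f(\varphi)&=h(\varphi)+2\cos\varphi\;h(120)+2\cos(30-\varphi)\,h(270),\\
g(\varphi)&=h(21-\varphi)+2\cos\varphi\;h(261)+2\cos(30-\varphi)\,h(111).
\end{align*}
Since $e(\varphi)+2\cos\varphi\,e(120)+2\cos(30-\varphi)\,e(270)=0$, the function $f$ is unchanged by translations. It is therefore the support function of the translate of $\Gamma$ that lies in $\Omega$ and touches both sides. The function $g$ plays the same role for the mirror image of $\Gamma$ in a line of direction $10.5$. The line $x\cdot e(40)=0.872$ meets the circular side of $\Pi$ at $R=e(\beta)$, where $\beta=10.6918\ldots$. So if $\Gamma$ does not fit in $K_2$, then
\begin{equation}\label{fail}
f(40)>0.872\quad\text{or}\quad f(\varphi)>1\ \text{ for some }\varphi\in[0,10.7],
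\end{equation}
and the same holds for $g$.

We turn these inequalities into systems of forces with sum zero, called \emph{loads}. We describe them for the first end; those for the last end are defined in the last frame with the order reversed. Let $\lambda>0$ and $k\ge0$.

An \emph{$f$-load} consists of the \emph{far force} $\lambda e(\varphi)$ at $Z(\varphi)$ together with
\begin{gather*}
2\lambda\cos\varphi\,e(120)-ke(111)\ \text{ at }Z(120),\qquad ke(111)\ \text{ at }B,\\
(d-2\lambda\cos(30-\varphi))\,n\ \text{ at }A,\qquad -dn\ \text{ at }D.
\end{gather*}
For every real $d$ its work is at least $\lambda f(\varphi)$, since $B$ maximizes $x\cdot e(111)$ and $A\cdot n=D\cdot n$.

A \emph{$g$-load} consists of the far force $\lambda e(21-\varphi)$ at $Z(21-\varphi)$ together with
\[
2\lambda\cos\varphi\,e(261)+dn\ \text{ at }Z(261),\qquad 2\lambda\cos(30-\varphi)\,e(111)\ \text{ at }B,\qquad -dn\ \text{ at }D.
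\]
For $d\ge0$ its work is at least $\lambda g(\varphi)$, since $D$ minimizes $x\cdot n$.

A \emph{double load} is the sum of an $f$-load with $k=0$ and a $g$-load with $d=0$, both with $\varphi=40$ and the same $\lambda$. Its far forces are $\lambda e(10.5\pm29.5)$.

Let $u=(u_1,u_2)$ be the sum of the far forces of a load, and write $d=u_2+\sigma$. The negatives of its forces at $A$ and $Z(261)$ are its \emph{rising} vectors, and the negative of its force at $Z(120)$ is its \emph{falling} vector:
\[
\begin{array}{l|l|l}
&\text{rising}&\text{falling}\\\hline
f&(0,\ \sqrt3\lambda\cos\varphi-\sigma)&2\lambda\cos\varphi\,e(-60)+ke(111)\\
g&(2\lambda\sin9\cos\varphi,\ 2\lambda\cos21\cos(30-\varphi)-\sigma)&\text{none}\\
\text{double}&(0,\ 2\lambda\cos10-u_2-\sigma),\quad 2\lambda\cos40\,e(81)&2\lambda\cos40\,e(-60)
\end{array}
\]
We write $(a,b-\sigma)$ for the sum of the rising vectors.

Now suppose that both ends are loaded. Each far force that we use is within $29.5^\circ$ of the direction $10.5$ of its own frame. By Lemma~\ref{ends}, the far forces of the first end thus act at late vertices and those of the last end at early vertices. The negatives of the far forces of the other end are the \emph{facing} vectors of a load; call their sum $y=(y_1,y_2)$. Up to sign, the partial sums before the force at $B$ are subsums of the rising, falling and facing vectors. The partial sum just after $B$ is, up to sign, the \emph{exit vector}
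\[
u+y-dn=(u_1,-\sigma)+y .
\]
The load is \emph{admissible} if all these subsums and the exit vector have length at most one.

\begin{lem}\label{table}
Suppose that a load faces either a single vector with argument in $[-21,42]$, or a pair $\nu e(\alpha\pm29.5)$ with $\alpha\in[-10.5,31.5]$. For $f$-loads and $g$-loads assume $0\le\varphi\le10.7$. For $f$-loads take $k=0.55$ and $\tau'=0$, and otherwise take $\tau'=0.08$. Put $\sigma=\max(y_2+\tau,\tau')$. Then the following loads are admissible.
\[
\begin{array}{c|l|l|l}
\text{row}&\text{load}&\text{facing}&\tau\\\hline
1&f,\ \lambda=1/2&\text{single},\ |y|=1/2&0\\
2&f,\ \lambda=0.4646&\text{pair},\ \nu=0.307&0\\
3&g,\ \lambda=1/2&\text{single},\ |y|=1/2&0.126\\
4&g,\ \lambda=0.4646&\text{pair},\ \nu=0.307&0.126\\
5&\text{double},\ \lambda=0.307&\text{single},\ |y|=0.4646&0.13\\
6&\text{double},\ \lambda=0.2867&\text{pair},\ \nu=0.2867&0.14
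\end{array}
\]
\end{lem}
\begin{proof}
In each row $|u|+|y|\le1$ and $\tau'\le u_2$. So if $\sigma=\tau'$, the exit vector has length at most one. Otherwise it is bounded by $W=(u_1+|y|,\tau)$.

In each row $\sigma<0.47$, and hence the rising vectors have nonnegative coordinates. A subsum of facing vectors has first coordinate at least $0$ and second coordinate at least $-0.2$. So, leaving aside the falling vector, we need only upper bounds for the coordinates of the sums that contain all rising vectors.

With no facing vector such a bound is $(a,b-\tau')$, which is bounded by $(0.16,0.9)$. With all facing vectors, or with only the lower one of a pair, a bound is
\[
P=(a+|y|,\ b-\tau).
\]
The upper vector of a pair has argument at least $19$. Since $\sigma\ge(y_2+\tau+\tau')/2$, with only this vector a bound is
\[
Q=\bigl(a+\nu\cos19,\ \ b-\tfrac12(\tau+\tau')+\nu\sin29.5\bigr).
\]
Adding the falling vector translates these ranges, including the lower limit $-0.2$. The resulting bounds are as follows.
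\[
\begin{array}{c|c|c|c|c}
&W&P&Q&\text{with falling vector}\\\hline
1&(1,0)&(1/2,\sqrt3/2)&&(0.803,0.553)\\
2&(1,0)&(0.535,0.805)&(0.2903,0.9559)&(0.802,0.514),\ (0.558,0.665)\\
3&(0.99195,0.126)&(0.6538,0.7552)&&\\
4&(0.9916,0.126)&(0.680,0.693)&(0.436,0.867)&\\
5&(0.9901,0.13)&(0.5382,0.8419)&&(0.774,0.608)\\
6&(0.9898,0.14)&(0.568,0.768)&(0.3398,0.9388)&(0.788,0.581)
\end{array}
\]
In row 3, $P$ is evaluated at $\varphi=10.7$, where it is longest. Indeed, as $\varphi$ grows, its second coordinate rises more than ten times as fast as its first falls. Every entry has length at most one.
\end{proof}

\section{The main result}

\begin{thm}\label{main}
Every unit arc fits in $K_1$ or in $K_2$. The set $K_1\cup K_2\subset\Pi$ has area $0.24623\ldots$.
\end{thm}

\begin{proof}
The triangle $\Delta$ with vertices $0$, $e(0)$, $e(30)$ has area $1/4$. The set $K_1$ is $\Delta$ less a corner of area
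\[
\frac{(\cos25-0.8067)^2\sin75}{2\cos25\cos50}=0.008225\ldots.
\]
The line $x\cdot e(40)=0.872$ meets the far side of $\Delta$ at a point $J$ whose distance from $e(0)$ is $\ell=(0.872-\cos40)/\cos65$. Checking vertices shows that $K_2\cap\Delta\subset K_1$. The set $K_2\setminus\Delta$ consists of a circular segment and the triangle $e(0)RJ$, and has area
\[
\tfrac12\bigl(\tfrac{\pi\beta}{180}-\sin\beta\bigr)+\tfrac12\ell\bigl(\cos(15-\beta)-\cos15\bigr)=0.004457\ldots.
\]
This gives the stated area.

Suppose now that $\Gamma$ fits in neither set. We will find forces that contradict Lemma~\ref{sums}.

First let the angle at an end of the path, say $Z_1$, be at most $21^\circ$. Put $Z_1$ at the origin, with $\Gamma$ between the directions $0$ and $21$. Both $\Gamma$ and its mirror image in the direction $10.5$ lie in $\Pi$, so $h(40)$ and $h(-19)$ exceed $0.872$. Let $\lambda=1/(2\cos29.5)$. Attach $\lambda e(40)$ and $\lambda e(-19)$ to support vertices in these directions, and $-e(10.5)$ to $Z_1$. The nonzero partial sums have length $1$ or $\lambda<1$. The work exceeds $0.872/\cos29.5>1$, a contradiction.

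Hence Lemma~\ref{ends} applies, and we take its cases in turn.

\medskip\noindent\textbf{Case 1.}
Here we use only that $\Gamma$ does not fit in $K_1$. Put
\[
q(\varphi)=h(\varphi-105)+2\cos\varphi\;h(15)+2\cos(30-\varphi)\,h(165).
\]
This is the function $f$ of a rotated copy of $\Gamma$. Let $f^*$ and $q^*$ be obtained from $f$ and $q$ by replacing each $h(\theta)$ with $h(180-\theta)$. Each of $f,f^*,q,q^*$ must exceed $\cos15$ at $\varphi=15$ or exceed $0.8067$ at $\varphi=55$.

If $f(15)$ and $f^*(15)$ both exceed $\cos15$, then (i) below holds. Otherwise, by the symmetry of Case 1, we may assume $f(55)>0.8067$. Since $q(15)=q^*(15)$, either (ii) or (iii) then holds:
\begin{align*}
\text{(i)}\quad&(f(15)+f^*(15))/(2\cos15)>1,\\
\text{(ii)}\quad&0.9976\,f(55)+0.12105\,(q(55)+q^*(55))>1,\\
\text{(iii)}\quad&0.97\,f(55)+0.23\,q(15)>1.
\end{align*}

Turn each term $\kappa h(\theta)$ on the left into the force $\kappa e(\theta)$ at $Z(\theta)$, sharing the force in the direction $270$ equally between $A$ and $D$. Then move $0.55\,e(111)$ from $Z(120)$ to $B$. Also move $0.55\,e(69)$ to $B'$, from $Z(60)$ in (i) and from $Z(55)$ in (ii) and (iii). These moves do not decrease the work, which therefore exceeds one.

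Apart from those at $B$ and $B'$, we list the early forces negated and the late forces reflected in the horizontal axis. The two lists differ only in their last entries.
\[
\begin{array}{l|c|c|c}
&\text{(i)}&\text{(ii)}&\text{(iii)}\\\hline
\text{both lists}&(0,1)&(0,\,0.90413)&(0,\,0.9941)\\
&(\frac12,\frac{\sqrt3}2-1)&(0.07781,\,0.09273)&(0.4292,-0.1150)\\
&&(0.34607,-0.09273)&\\\hline
\text{last early}&(0.3029,-0.3526)&(0.37510,-0.47761)&(0.3593,-0.4502)\\
\text{last late}&(0.3029,-0.3526)&(0.37510,-0.30372)&(0.3593,-0.2811)\\\hline
\text{middle}&(1,0)&(0.99608,-0.08695)&(0.9856,-0.0845)
\end{array}
\]
The bottom row is the negative of the partial sum between $B$ and $B'$. Every other partial sum has the length of a subsum of one list.

Each list lies in the right half-plane in order of decreasing argument. So the entries on which a linear functional is positive form an initial or a final segment, and the longest subsum is the sum of such a segment. In (i), the vectors $(0,1)$, $(1/2,\sqrt3/2)$ and $(1,0)$ have length one. All other initial, final and middle sums have squared length less than $0.9998$. This contradicts Lemma~\ref{sums}.

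\medskip
In the remaining cases we use only that $\Gamma$ does not fit in $K_2$. An end has \emph{type $f$} if $f(\varphi)>1$ in its frame for some $\varphi\in[0,10.7]$. Otherwise $f(40)>0.872$ by \eqref{fail}. The end then has \emph{type $g$} if $g(\varphi)>1$ for some $\varphi\in[0,10.7]$, and \emph{double type} if not. In the latter event $g(40)>0.872$ as well.

\medskip\noindent\textbf{Case 2.}
Give each end the load of its type. If neither type is double, take $\lambda=1/2$ at both ends. If exactly one is double, take $\lambda=0.307$ there and $\lambda=0.4646$ at the other end. If both are double, take $\lambda=0.2867$ at both ends. The work exceeds one, since
\[
0.4646+0.614\cdot0.872>1\quad\text{and}\quad4\cdot0.2867\cdot0.872>1.
\]

The negative of the direction $10.5$ of the last frame is the direction $10.5-\delta$ of the first. Hence the facing vectors have arguments in the ranges of Lemma~\ref{table}, and by symmetry this holds at both ends. So that lemma makes both loads admissible. The only other partial sum occurs between $D$ and $D'$, and it has length $|u+y|\le1$. This is a contradiction.

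\medskip\noindent\textbf{Case 3.}
We work in the first frame, and primes refer to the last end. Put
\[
c=\cos\delta,\qquad s=\sin\delta,\qquad t'=e(-\delta),\qquad n'=e(90-\delta).
\]
If the far force of the last end is $\mu e(\varphi')$ in its own frame, then $y=\mu e(\varphi'-\delta)$. The last end faces a total with coordinates $(u\cdot t',u\cdot n')$.

The forces occur in the order $B,D',D,B'$. So besides admissibility we need only $|m|\le1$, where $m=u+y-dn-d'n'$ is the negative of the partial sum between $D'$ and $D$. Write
\[
\sigma=(y\cdot n)^+-o,\qquad\sigma'=(u\cdot n')^+-o',\qquad u=|u|\,e(\psi).
\]
Then
\begin{equation}\label{middle}
m=U+V+on+o'n',
\end{equation}
where $U=u-(u\cdot n)n-(u\cdot n')^+n'$ and $V=y-(y\cdot n')n'-(y\cdot n)^+n$. The addition formulas give
\[
U=\begin{cases}|u|\,c\,e(-\psi-\delta),&\psi+\delta\ge0,\\ (u_1,0),&\psi+\delta\le0,\end{cases}
\qquad
V=\begin{cases}\mu\, c\,e(-\varphi'),&\varphi'\ge\delta,\\ \mu\cos\varphi'\;t',&\varphi'\le\delta.\end{cases}
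\]
Up to reversing the path, there are four possibilities. In each, the loads below have work greater than one.

\smallskip\noindent\emph{(a) Both ends have type $f$.}
Use row 1 at both ends. Then $o=o'=0$ and $|m|\le|U|+|V|\le1$.

\smallskip\noindent\emph{(b) Only the last end has type $f$, and $\delta\le-10.5$.}
If the first end has double type, use rows 5 and 2. Then $o=-0.13$, $o'=0$ and $U=(u_1,0)$, so
\[
|m|\le|(0.5255,0.13)|+0.4646\cos10.5<1.
\]

If the first end has type $g$, use row 1 at the last end. At the first end use the $g$-load with $\lambda=1/2$ and $\sigma=y_2+\tau$, where now
\[
\tau=\cos21\cos(9+\psi)-0.7615\in(0,0.12),\qquad \psi=21-\varphi\in[10.3,21].
\]
The argument of $y$ is at least $10.5$, so the subsums are bounded by $(0.6481,0.7615)$. The exit vector is bounded as in row 3. Thus the load is admissible.

Here $m=(U-\tau n)+V$ and $|V|\le0.4917$, so it is enough to show $|U-\tau n|^2\le0.2582$. If $\psi+\delta\le0$, this quantity is at most $\frac14\cos^210.3+0.12^2<0.257$. Otherwise let $z>0$ be $\psi-10.5$ in radians. Concavity gives $\tau\le0.1186-0.31z$, and so
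\begin{align*}
|U-\tau n|^2&=\tfrac14c^2+\tau^2+c\tau\sin(\psi+\delta)\\
&\le0.2417+(0.1186-0.31z)(0.1186+0.69z)\\
&\le0.2417+\frac{0.1186^2}{4\cdot0.31\cdot0.69}<0.2582.
\end{align*}

\smallskip\noindent\emph{(c) Only the last end has type $f$, and $\delta\ge-10.5$.}
At the first end use the $f$-load with $\lambda=0.614$, $\varphi=40$ and $k=0.55$. At the last end use the $f$-load with weight $\mu=0.4646$, angle $\varphi'$ and $k=0.3$. Put $z=(\sin(\varphi'-\delta))^+\le0.362$ and
\[
o=0.063+0.058z,\qquad o'=0.88+0.2s-\sqrt3\mu\cos\varphi'.
\]

At the first end, subsums without the falling vector have squared length at most
\[
\mu^2(1-z^2)+(0.8777+0.058z)^2<0.999.
\]
Those with it are bounded by $(0.74,0.6)$. The exit vector has length at most $|(0.471,0.084)|+\mu<1$.

The last end faces $\lambda e(40+\delta)$. Its rising and facing vectors are each shorter than one, and their sum has squared length
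\[
\lambda^2\cos^2(40+\delta)+(0.88+0.2s)^2\le0.9957+0.02|s|-0.025s^2<1.
\]
Subsums containing the falling vector are bounded by $(0.36,0.53)$ if they omit the facing vector, and by $(0.892,0.442)$ otherwise. The exit vector is
\[
\bigl(\mu\cos\varphi'+\lambda\cos(40+\delta),\ o'\bigr).
\]
Its first coordinate exceeds $0.75$ and its second lies in $(0,0.161)$. As $\delta$ or $\varphi'$ grows, the second coordinate rises at most $\sqrt3$ times as fast as the first falls. So this vector is longest at $\delta=-10.5$, $\varphi'=0$, where it is bounded by $(0.999,0.039)$. Both loads are therefore admissible.

If $\delta\ge0$, then $z\le\sin10.7$, and \eqref{middle} gives
\[
0<m\cdot t'\le\lambda\cos40+\mu<0.935,\qquad
0<-m\cdot n'=c(\lambda\sin40+\mu z-o)-o'<0.332.
\]
Hence $|m|<1$.

If $\delta\le0$, put $x=-s\in[0,0.1823]$ and $p=\sin\varphi'\in[0,0.186]$. By \eqref{middle}, $m=(X,-Y)$ with
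\begin{align*}
X&=\mu c\cos\varphi'+\lambda c\,(c\cos40+x\sin40)-xo',\\
Y&=\mu cp+\lambda c\,(c\sin40-x\cos40)-o-co',
\end{align*}
and both are positive. We have $z=pc+x\cos\varphi'$, $\cos\varphi'\le1-p^2/2$, $c\ge0.9832$ and $1-0.51x^2\le c\le1-x^2/2$. Substituting gives
\[
X\le\xi-(0.232+0.37x)p^2,\qquad Y\le\eta+0.407p-0.39p^2,
\]
where
\[
\xi=0.935+0.32x-0.5x^2-0.197x^3,\qquad\eta=0.2564-0.323x-0.356x^2 .
\]
Square the two bounds and add. The terms in $p^3$ and $p^4$ have a nonpositive sum. Since $\xi\ge0.935$ and $\eta\ge0.2564-0.39x$, the coefficient of $p^2$ is at most $-0.468$. Thus
\begin{align*}
|m|^2&\le\xi^2+\eta^2+0.814\,\eta p-0.468p^2\le\xi^2+1.36\,\eta^2\\
&\le0.9637+0.3732x-0.9389x^2-0.31x^3 .
\end{align*}
This cubic is concave for $x\ge0$. At $x=0.18$ its value is less than $0.9987$ and its slope lies in $(0,0.01)$. So $|m|<1$.

\smallskip\noindent\emph{(d) Neither end has type $f$.}
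At both ends use the $f$-load with $\lambda=0.5734$, $\varphi=40$ and $k=0.3$. Put
\[
o=0.892-0.16s-\sqrt3\lambda\cos40,\qquad o'=0.892+0.16s-\sqrt3\lambda\cos40 .
\]
By symmetry it is enough to check admissibility at the last end. Its rising and facing vectors are each shorter than one. As $|s|<0.359$, their sum has squared length
\[
\lambda^2\cos^2(40+\delta)+(0.892+0.16s)^2\le0.9887+0.039|s|-0.031s^2<1 .
\]
Subsums containing the falling vector are bounded by $(0.34,0.49)$ if they omit the facing vector, and by $(0.874,0.469)$ otherwise. The exit vector is bounded by $(0.9815,0.189)$.

Finally, by \eqref{middle}, the vector $m$ rotated through $\delta/2$ is
\[
\cos\tfrac\delta2\,\bigl(2\lambda c\cos40+0.32(1-c),\ \ o+o'-2\lambda c\sin40\bigr).
\]
This is bounded by $(0.8786,0.4748)$, so $|m|<1$.

\smallskip
Every case contradicts Lemma~\ref{sums}, and the theorem follows.
\end{proof}

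\begin{cor}
The convex hull of $K_1\cup K_2$ is a cover of diameter one with area $0.24798\ldots$. The quadrilateral $K_1$, of area $0.24177\ldots$, covers every convex unit arc.
\end{cor}
\begin{proof}
The hull lies in $\Pi$. It is obtained by adding the triangle $RJS$ of area $0.001749\ldots$, where $S$ is the vertex of $K_1$ shown in Figure~\ref{fig}.

A polygonal arc inscribed in a convex arc follows the boundary of its hull. Place its endpoints $A$ and $D$ on a horizontal support line, with $A$ on the left and the arc above. Take $B=Z(111)$ and $B'=Z(69)$. Then $A$ and the support vertices for the directions in $[111,270)$ can be taken $\preceq B$. Likewise $D$ and those for $(-90,69]$ can be taken $\succeq B'$, and $B\preceq B'$. This order is all that Case 1 uses, so the arc fits in $K_1$.
\end{proof}

It remains to prove the first lemma.

\begin{proof}[Proof of Lemma~\ref{ends}]
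No two segments of the path cross, since reversing the part between them would shorten it. It follows by induction that $Z_1,\dots,Z_i$ form a block of consecutive vertices of $\Gamma$. Indeed, if $Z_{i+1}$ were not a neighbor of this block, there would be unvisited vertices on both sides of $Z_iZ_{i+1}$, and a later segment would cross it.

The outer normals at $Z_1,\dots,Z_i$ therefore fill an arc of the unit circle. Let $j$ be the first index for which this arc measures at least $159^\circ$. By hypothesis $j\ge2$. Also $j\le N-1$, because the normals at $Z_N$ fill less than $180^\circ$. The block $L=\{Z_1,\dots,Z_{j-1}\}$ thus has two distinct neighbors, namely $B=Z_j$ and a later vertex $D$. Let $A$ be the vertex of $L$ adjacent to $D$.

Let $I$ be the arc of $159^\circ$ that starts at the normal of the edge $AD$ and runs through the normals at $L$. It ends at a normal at $B$. The frame in which it runs from $270$ to $111$ satisfies 1). The reversed path gives a block $L'$ with neighbors $B'$ and $D'$, and an arc $I'$.

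The normals at $L$ and $L'$ fill less than $318^\circ$, so some vertex belongs to neither block. Hence $B\preceq B'$. The vertices outside the two blocks form two chains joining $L$ to $L'$, and the indices increase along each chain.

If one chain is empty, the edge joining the blocks on that side is both $AD$ and $D'A'$. The arcs $I$ and $I'$ leave its normal in opposite directions. This is Case 1, with $\delta=21$.

Otherwise $B\prec B'$, so $I$ and $I'$ have disjoint interiors, which gives 2). The chains begin with $B$ and $D$ and end with $B'$ and $D'$. If $D\preceq D'$ we are in Case 2. If not, $D$ and $D'$ lie in different chains, so one chain runs from $B$ to $D'$ and the other from $D$ to $B'$. Then $B\preceq D'\prec D\preceq B'$, and the normal of $D'A'$ is the endpoint $90-\delta$ of $I'$. This is Case 3.
\end{proof}

\end{document}
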